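\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\fT{\mathfrak{T}}
\newcommand\Id{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of kinetic $L_p$ estimates]{A short proof of the global
$L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in
nondivergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

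\subjclass[2020]{35K70, 35H10, 35B45, 42B25}
\keywords{Kinetic equations, mixed norms, Muckenhoupt weights, small mean
oscillation, maximal functions.}

\begin{abstract}
Dong and Yastrzhembskiy established a priori estimates and unique solvability
in weighted mixed-norm spaces for kinetic Kolmogorov-Fokker-Planck equations
whose leading coefficients are measurable in $t$ and have small mean
oscillation in $x,v$. We give a short proof of their theorem, including the
bounds for the fractional derivatives in $x$, the weights $|x|^\alpha$, and the
polynomial dependence on the ellipticity constant. All terms are treated by
one mean oscillation inequality. It is read off from the Gaussian formula for
the model equation and involves only a composition of three classical maximal
operators.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and write $z=(t,x,v)$ for a point of
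$\bR\times\bR^d\times\bR^d$. This article concerns the kinetic
Kolmogorov-Fokker-Planck (KFP) operator
$$
Pu=Yu-a^{ij}(z)D_{v_iv_j}u,\qquad Y=\partial_t-v\cdot D_x,
$$
with a bounded, uniformly elliptic matrix $a$. We write $P_0$ for the model
operator, in which $a$ is a function of $t$ alone. Operators of this kind
describe Langevin diffusions and arise from the linearization of the Landau
equation.

Dong and Yastrzhembskiy \cite{DY} developed the Sobolev theory of $P$ for
coefficients that are measurable in $t$ and have small mean oscillation in
$x,v$. Their theorem gives unique solvability in weighted mixed-norm spaces and
bounds for $D_v^2u$, $(-\Delta_x)^{1/3}u$, and $D_v(-\Delta_x)^{1/6}u$, with
constants that depend polynomially on the ellipticity constant. Our aim is a
short proof of the whole theorem, which is restated as
Theorem~\ref{thm:main}.

Let us recall the related work. Interior estimates for coefficients that are
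$VMO$ in all variables go back to \cite{BCM}. Global estimates for constant and
for uniformly continuous coefficients were obtained in \cite{BCLP10,BCLP13},
and temporal weights were added in \cite{NZ}. The gain of $2/3$ of a derivative
in $x$ is due to Bouchut \cite{Bo}; see \cite{CZ,AN,Ni} for other approaches
and extensions. Weighted Hessian estimates were derived from sparse bounds for
singular integrals and commutators in \cite{GT}. Apart from \cite{DY}, the work
closest to ours is that of Biagi and Bramanti \cite{BB}. They allow more
general drifts and prove unweighted $L_p$ bounds for $D_v^2u$ and $Yu$. Their
proof combines the fundamental solution of \cite{BrP} with singular integrals
on spaces of homogeneous type, a sharp function estimate, and a covering
argument. To our knowledge, \cite{DY} contains the only earlier proof of the
full statement.

As in \cite{DY} and \cite{BB}, we follow Krylov \cite{Kr} in freezing the
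coefficients inside a mean oscillation estimate. Like \cite{BB}, and unlike
\cite{DY}, which avoids kernels by design, we use the explicit solution of the
model equation. Three observations make the argument short.

First, the only maximal operator needed is the composition $\cM=M_YM_xM_v$ of
the Hardy-Littlewood operators along free transport, in $x$, and in $v$. The
kernels of the fractional terms decay slowly in $x$, and $\cM$ absorbs their
tails pointwise. Its weighted bounds follow from the Euclidean ones.

Second, let $G=(P_0+\lambda)^{-1}$ and let $A$ be a product of two of the
operators $\lambda^{1/2}$, $D_{v_j}$, $(-\Delta_x)^{1/6}$. All the operators
$AG$ and $GA$ satisfy the same oscillation inequality,
Proposition~\ref{prop:osc}, and up to a reflection they form a class closed
under adjoints. This one inequality takes us from $L_2$ to $L_p$, from $L_p$ to
the weighted spaces, and from $P_0$ to $P$.

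Third, at scales larger than $\lambda^{-1/2}$ the inequality controls the
function itself, and not only its oscillation. So the large scales, where
nothing is assumed about $a$, need no separate treatment.

As a result, several parts of \cite{DY} disappear: the interior and nonlocal
estimates for homogeneous solutions, the estimates on eccentric cylinders, the
proofs that $P_0+\lambda$ has dense range, the partition of unity, Agmon's
method, and the decay estimates used for existence. We also need no theory of
singular integrals or of spaces of homogeneous type. Beyond textbook analysis,
we quote only the two theorems on Euclidean weights stated in
Section~\ref{sec:aux}.

Some of our other ingredients are adapted from earlier work. The $L_2$ bound
starts from the same Fourier characteristics as in \cite{DY}. The route from
$L_2$ to $L_p$ through sharp functions and duality is classical, and was used
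for kinetic equations in \cite{CZ,DY}. The use of extrapolation for mixed norms
follows \cite{DK}. The partitions in Lemma~\ref{lem:cells} are a kinetic
version of Strichartz's tilings \cite{Str}, and Lemma~\ref{lem:FS} is the
duality form of the Fefferman-Stein inequality; see \cite[Chapter IV]{St} and
\cite{Le}.

Section~\ref{sec:main} contains the statement, and Section~\ref{sec:aux} the
real-variable tools. The model equation is treated in $L_2$ in
Section~\ref{sec:L2} and in the weighted spaces in Section~\ref{sec:model}. The
theorem is proved in Section~\ref{sec:proof}. Two elementary lemmas are placed
in the appendix.

\section{Notation and statement of the main result}\label{sec:main}

\subsection{Notation and assumptions}

Let $B_r$ be the ball of radius $r$ about the origin in $\bR^d$, and let
$(f)_\Omega=\fint_\Omega f$ be the average of $f$ over $\Omega$. Put
\begin{align*}
D_r(z_0,t)&=\{(x,v):|x-x_0+(t-t_0)v_0|<r^3,\ |v-v_0|<r\},\\
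Q_r(z_0)&=\{z:t_0-r^2<t<t_0,\ (x,v)\in D_r(z_0,t)\},\qquad Q_r=Q_r(0).
\end{align*}
For a weight $w$ on $\bR^n$ and $p\in(1,\infty)$, $[w]_{A_p}$ is the supremum
of $(w)_B(w^{-1/(p-1)})_B^{p-1}$ over all balls $B$.

Let $p,r_1,\dots,r_d,q\in(1,\infty)$, $\alpha\in(-1,p-1)$, and $K\ge1$. Let
$w_0,\dots,w_d$ be weights on $\bR$ with $[w_0]_{A_q}\le K$ and
$[w_i]_{A_{r_i}}\le K$, $i\ge1$. For a function $g(v)$, set
$$
\|g\|_V=\big\|\cdots\|g\|_{L_{r_1}(w_1dv_1)}\cdots\big\|_{L_{r_d}(w_ddv_d)}.
$$
A space $X$ of functions on $\bR^{1+2d}$ is called \emph{admissible} if its
norm is one of
\begin{align}
\|f\|_X&=\Big\|\,\big\|\,\|f\|_{L_p(dx)}\big\|_V\Big\|_{L_q(w_0dt)},
\label{eq:typeI}\\
\|f\|_X&=\big\|\,\|f\|_{L_p(|x|^\alpha dxdt)}\big\|_V.\label{eq:typeII}
\end{align}
These are the spaces $L_{p,r_1,\dots,r_d,q}$ and $L_{p;r_1,\dots,r_d}$ of
\cite{DY}. The \emph{parameters} of $X$ are $d,p,r_1,\dots,r_d,K$, together
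with $q$ in the first case and $\alpha$ in the second. In particular,
$L_p=L_p(\bR^{1+2d})$ is admissible.

For $-\infty\le S<T\le\infty$, the space $X(S,T)$ consists of functions on
$(S,T)\times\bR^{2d}$ and has the norm $\|f1_{S<t<T}\|_X$. The Banach space
$S_X(S,T)$ consists of all $u$ with $u,D_vu,D_v^2u,Yu\in X(S,T)$, and is normed
by the sum of the four norms. We put $S_X=S_X(-\infty,\infty)$. Fractional
derivatives in $x$ are understood as distributions; see \eqref{eq:closed}.

Unless stated otherwise, $N$ and $\theta$ are positive constants that may vary
between occurrences and depend only on the parameters of the spaces involved.
They never depend on $\delta$, $R_0$, $L$, $\lambda$, or $\nu$.

\begin{assumption}\label{as:ell}
The matrix $a$ is bounded and measurable, and for some $\delta\in(0,1)$ we have
$\delta|\xi|^2\le a^{ij}(z)\xi_i\xi_j\le\delta^{-1}|\xi|^2$ for all $z$ and
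$\xi$.
\end{assumption}

\begin{assumption}[$\gamma_0$]\label{as:vmo}
For some $R_0\in(0,1]$, all $z_0$, and all $r\in(0,R_0]$,
$$
\fint_{t_0-r^2}^{t_0}\fint_{D_r(z_0,t)}\fint_{D_r(z_0,t)}
|a(t,x,v)-a(t,x',v')|\,dx\,dv\,dx'dv'dt\le\gamma_0.
$$
\end{assumption}

\begin{assumption}\label{as:low}
The functions $b=(b^1,\dots,b^d)$ and $c$ are measurable, and $|b|+|c|\le L$.
\end{assumption}

Passing to the symmetric part of $a$ changes neither $P$ nor these assumptions.
So we take $a$ symmetric, and then $|a|\le N\delta^{-1}$. We consider the
equation
\begin{equation}\label{eq:main}
\cL u:=Pu+b\cdot D_vu+(c+\lambda)u=f
\end{equation}
and the Cauchy problem
\begin{equation}\label{eq:cauchy}
Pu+b\cdot D_vu+cu=f\quad\text{in }(S,T)\times\bR^{2d},\qquad u(S,\cdot)=0.
\end{equation}

\subsection{Main result}

\begin{definition}
Both equations are required to hold almost everywhere. The initial condition in
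\eqref{eq:cauchy} means that $u$, extended by zero for $t<S$, belongs to
$S_X(-\infty,T)$.
\end{definition}

\begin{theorem}[\cite{DY}]\label{thm:main}
Let $X$ be admissible and let Assumptions \ref{as:ell} and \ref{as:low} hold.
There are positive constants $\beta,\theta,\widetilde\gamma_0,N$, depending
only on the parameters of $X$, and $\widetilde\lambda_0\ge1$, depending only on
these parameters and $L$, such that the following is true whenever Assumption
\ref{as:vmo} holds with $\gamma_0=\delta^\beta\widetilde\gamma_0$.

$(i)$ Let $T\in(-\infty,\infty]$ and
$\lambda\ge\lambda_0:=\delta^{-\theta}R_0^{-2}\widetilde\lambda_0$. Every
$u\in S_X(-\infty,T)$ satisfies
\begin{multline}\label{eq:est}
\lambda\|u\|+\lambda^{1/2}\|D_vu\|+\|D_v^2u\|+\|(-\Delta_x)^{1/3}u\|\\
+\|D_v(-\Delta_x)^{1/6}u\|+\|Yu\|\le N\delta^{-\theta}\|\cL u\|,
\end{multline}
where $\|\cdot\|$ is the norm of $X(-\infty,T)$. For each $f\in X(-\infty,T)$,
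Eq.~\eqref{eq:main} has exactly one solution in $S_X(-\infty,T)$.

$(ii)$ Let $-\infty<S<T<\infty$. For each $f\in X(S,T)$, the problem
\eqref{eq:cauchy} has exactly one solution $u\in S_X(S,T)$. In the norm of
$X(S,T)$,
\begin{multline*}
\|u\|+\|D_vu\|+\|D_v^2u\|+\|(-\Delta_x)^{1/3}u\|\\
+\|D_v(-\Delta_x)^{1/6}u\|+\|Yu\|\le N\delta^{-\theta}e^{\lambda_0(T-S)}\|f\|.
\end{multline*}
\end{theorem}

For the norm \eqref{eq:typeI}, these are parts $(i)$ and $(ii)$ of the main
theorem of \cite{DY}. For the norm \eqref{eq:typeII}, they are its part
$(iii)$.

\begin{remark}
The constant in $(ii)$ depends on $R_0$ through $\lambda_0$. This parameter is
not listed in the corresponding statement of \cite{DY}, but it enters there in
the same way, and an example of Gilbarg-Serrin type \cite{GS} shows that it is
needed. Take $d=3$, $X=L_2$, and
$a_\varepsilon=\Id+3v\otimes v/\max(|v|,\varepsilon)^2$. This matrix is
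Lipschitz, has $\delta=1/4$, and satisfies
$a_\varepsilon^{ij}D_{v_iv_j}|v|^{1/2}=0$ for $|v|>\varepsilon$. Let
$U_\varepsilon$ be $|v|^{1/2}$, smoothly cut off at $|v|\in[\varepsilon,
2\varepsilon]$ and at $|v|\in[1,2]$. Let $u=\psi(t,x)U_\varepsilon(v)$ with
$0\ne\psi\in C_0^\infty((S,T)\times\bR^3)$. As $\varepsilon\to0$, the norm
$\|Pu\|_{L_2}$ stays bounded, while $\|D_v^2u\|_{L_2}^2$ grows like
$|\log\varepsilon|$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Let $M$ be the centered Hardy-Littlewood operator on $\bR^n$. We quote two
theorems.

\smallskip
(M) \emph{Muckenhoupt's theorem} \cite[Theorem 7.1.9, Corollary 7.2.6]{G}. If
$[w]_{A_p}\le K$, then the norm of $M$ on $L_p(w)$ is at most $N(n,p,K)$, and
$[w]_{A_{p-\varepsilon}}\le N(n,p,K)$ for some
$\varepsilon=\varepsilon(n,p,K)>0$.

\smallskip
(E) \emph{Rubio de Francia's extrapolation theorem} \cite[Theorem 3.1]{Du}. Let
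$p\in(1,\infty)$. Suppose that a family of pairs $(f,g)$ of nonnegative
functions on $\bR$ satisfies
$\|f\|_{L_p(w)}\le\phi([w]_{A_p})\|g\|_{L_p(w)}$ for all $w\in A_p$, where
$\phi$ is increasing. Then the same holds with any $q\in(1,\infty)$ in place of
$p$, and with an increasing function that depends only on $p,q,\phi$ in place
of $\phi$.

\smallskip
We also recall that
\begin{equation}\label{eq:radial}
\psi*|f|\le\|\psi\|_{L_1}Mf\quad\text{if $\psi\ge0$ is radial and
nonincreasing.}
\end{equation}

Let $M_t$, $M_x$, $M_v$, $M_{v_j}$ denote $M$ acting in the indicated variable,
and set
\begin{gather*}
M_Yf(z)=\sup_{\rho>0}\fint_{-\rho}^{\rho}|f(t-\tau,x+\tau v,v)|\,d\tau,\\
\cM=M_YM_xM_v,\qquad \cM_\ell f=(\cM|f|^\ell)^{1/\ell}.
\end{gather*}
By Jensen's inequality, $\cM_\ell f$ increases with $\ell\ge1$. If
$z,z'\in Q_r(z_0)$ and $\tau=t-t'$, then $|\tau|<r^2$, $|x'-x-\tau v|<3r^3$,
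and $|v'-v|<2r$. Hence
\begin{equation}\label{eq:avg}
(|f|^\ell)^{1/\ell}_{Q_r(z_0)}\le N(d)\,\cM_\ell f(z),\qquad z\in Q_r(z_0).
\end{equation}

For an admissible $X$, define $X'$ by replacing each exponent $\ell$ with
$\ell/(\ell-1)$ and the corresponding weight $w$ with $w^{-1/(\ell-1)}$. Then
$X'$ is admissible, with parameters determined by those of $X$. By H\"older's
inequality and its converse for mixed norms \cite{BP},
$\int|Fg|\,dz\le\|F\|_X\|g\|_{X'}$, and $\|F\|_X$ is the supremum of
$|\int Fg\,dz|$ over bounded, compactly supported $g$ with $\|g\|_{X'}\le1$.

\begin{lemma}\label{lem:max}
Let $X$ be admissible. The operators $M_t,M_x,M_v,M_Y$ have norms at most $N$
on $X$. There is $p_1>1$, depending only on the parameters of $X$, such that
$\|\cM_{p_1}f\|_X\le N\|f\|_X$.
\end{lemma}

\begin{proof}
We regard both norms as iterated norms in which $x$ is integrated first. Since
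$1$ and $|x|^\alpha$ belong to $A_p(\bR^d)$, the bound for $M_x$ follows from
(M).

Let $y$ be one of $t,v_1,\dots,v_d$, and let $Z$ be the norm in the variables
integrated before $y$. We claim that $M_y$ is bounded on $L_\ell(w\,dy;Z)$ for
all $\ell\in(1,\infty)$ and $w\in A_\ell(\bR)$. With no such variables this is
(M). If the claim holds for $Z$, then by Fubini's theorem it holds for
$Z_1=L_{\ell_1}(d\mu;Z)$ when $\ell=\ell_1$. Applying (E) to the pairs
$(\|M_yf\|_{Z_1},\|f\|_{Z_1})$ gives it for all $\ell$. The claim follows by
induction. It yields the bounds for $M_t$ and for
$M_v\le NM_{v_1}\cdots M_{v_d}$.

The substitution $f\mapsto f(t,x-tv,v)$ turns $M_Y$ into $M_t$. It preserves
the norm \eqref{eq:typeI}, and in \eqref{eq:typeII} it replaces $|x|^\alpha$
with $|x-tv|^\alpha$. So it remains to check that $t\mapsto|x-tv|^\alpha$
belongs to $A_p(\bR)$ uniformly in $(x,v)\ne0$. This follows on taking
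$\varrho=\alpha$ and $\varrho=-\alpha/(p-1)$ in the inequality
$$
\fint_I|x-tv|^\varrho\,dt\le N(\varrho)\,m^\varrho,\qquad
m=\max_{t\in I}|x-tv|,\quad\varrho>-1,
$$
where $I$ is any compact interval. The inequality is obvious for $\varrho\ge0$.
For $\varrho<0$, note that the maximum is attained at an endpoint of $I$, and
project $x-tv$ onto its direction at that endpoint. The projection is an affine
function with values in $[-m,m]$ that equals $m$ at the endpoint. So the
average is at most $m^\varrho\sup_{0<y\le2}\fint_0^y|1-\rho|^\varrho d\rho$.

Finally, by the second part of (M), dividing all exponents of $X$ by a number
$p_1>1$ close to $1$ gives another admissible space with controlled parameters.
We apply the bound for $\cM$ in that space to $|f|^{p_1}$.
\end{proof}

Let $A$ be $(-\Delta_x)^{1/6}$, $(-\Delta_x)^{1/3}$, or
$D_{v_j}(-\Delta_x)^{1/6}$, and let $\phi\in C_0^\infty$. By
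Lemma~\ref{lem:frac}, $|A\phi|$ is at most a multiple of $M_x1_B$ for a large
ball $B\subset\bR^{1+2d}$, so $A\phi\in X'$. Thus $Au$ is a distribution for
every $u\in X$, and
\begin{equation}\label{eq:closed}
u_n\to u\text{ in }X\quad\Longrightarrow\quad Au_n\to Au\text{ in the sense of
distributions.}
\end{equation}

\begin{lemma}\label{lem:cells}
For each $n\in\bZ$ there is a partition of $\bR^{1+2d}$ into Borel sets of
measure $3^{-(4d+2)n}$, called \emph{cells of generation $n$}, with these
properties. The partitions are nested and generate the Borel $\sigma$-algebra,
and each cell of generation $n$ lies in a cylinder $Q_r(z_0)$ with
$r=\mathsf r_n:=2\sqrt d\,3^{-n}$.
\end{lemma}

\begin{proof}
Consider the half-open boxes with sides $9^{-n}$, $27^{-n}$, $3^{-n}$ in the
variables $t$, $x$, $v$, centered at the points of
$9^{-n}\bZ\times27^{-n}\bZ^d\times3^{-n}\bZ^d$. They are nested because the
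bases are odd. Let $t^{(n)}$ and $v^{(n)}$ be the $t$ and $v$ coordinates of
the center of the box of generation $n$ containing $z$, and put
$$
h(t,v)=\sum_{j\in\bZ}(t^{(j+1)}-t^{(j)})\,v^{(j)}.
$$
The series converges, since $|t^{(j+1)}-t^{(j)}|\le9^{-j}/2$ and $t^{(j)}=0$
for large negative $j$. The cells are the preimages of the boxes under the
measure-preserving Borel bijection $z\mapsto(t,x+h(t,v),v)$.

Only the last property needs proof. Let $\rho=3^{-n}$ and let $(t_*,x_*,v_*)$
be the center of a box of generation $n$. On the corresponding cell, the terms
of the series with $j<n$ have a constant sum $h_*$, and
$$
|h(t,v)-h_*-(t-t_*)v_*|
=\Big|\sum_{j\ge n}(t^{(j+1)}-t^{(j)})(v^{(j)}-v_*)\Big|\le\sqrt d\,\rho^3/2.
$$
Therefore $|x-x_*+h_*+(t-t_*)v_*|\le\sqrt d\,\rho^3$ on the cell. We may take
$z_0=(t_*+\rho^2,\,x_*-h_*-\rho^2v_*,\,v_*)$.
\end{proof}

\begin{lemma}\label{lem:FS}
Let $X$ be admissible, $F\in L_2$, and $0\le H\in X$. Suppose that for every
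cell $C$ there is a number $\kappa_C$ with $(|F-\kappa_C|)_C\le(H)_C$. Then
$\|F\|_X\le N\|H\|_X$.
\end{lemma}

\begin{proof}
Let $g$ be bounded with compact support. For $j\in\bZ$, let $\Omega_j$ be the
union of the maximal cells $C$ with $(|g|)_C>2^j$. Define $g_j=(g)_C$ on each
of these cells and $g_j=g$ outside $\Omega_j$. By maximality and the martingale
convergence theorem, $|g_j|\le N2^j$ almost everywhere. We have $g_j=g$ for
large $j$, and $\|g_j\|_{L_2}^2\le N2^j\|g\|_{L_1}\to0$ as $j\to-\infty$.

The function $g_{j+1}-g_j$ vanishes outside $\Omega_j$ and has mean zero on
each maximal cell $C$ of $\Omega_j$. On such a cell we may therefore replace
$F$ with $F-\kappa_C$, and we get
$$
\Big|\int Fg\,dz\Big|\le\sum_j\Big|\int F(g_{j+1}-g_j)\,dz\Big|
\le N\sum_j2^j\int_{\Omega_j}H\,dz.
$$
By Lemma~\ref{lem:cells} and \eqref{eq:avg}, $2^j\le N\cM g$ on $\Omega_j$, so
$\sum_j2^j1_{\Omega_j}\le N\cM g$. By Lemma~\ref{lem:max} for $X'$, the
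right-hand side above is at most $N\|H\|_X\|g\|_{X'}$.
\end{proof}

\section{\texorpdfstring{$L_2$}{L2}-estimate for the model equation}
\label{sec:L2}

Let $\lambda>0$ and $P_0=Y-\bar a^{ij}(t)D_{v_iv_j}$, where $\bar a(t)$ is
symmetric and satisfies Assumption~\ref{as:ell}. We write
$\bar a(t)[\xi]=\bar a^{ij}(t)\xi_i\xi_j$. Let $\hat f(t,k,\xi)$ be the unitary
Fourier transform of $f$ in $(x,v)$. The unitary map
$Uf(t,k,\eta)=\hat f(t,k,\eta+tk)$ turns $P_0+\lambda$ into
$\partial_t+\lambda+\bar a(t)[\eta+tk]$. Hence, for $f\in L_2$, the equation
$P_0u+\lambda u=f$ has exactly one distributional solution $u=Gf\in L_2$. It is
given by
$$
UGf(t)=\int_{-\infty}^t\Gamma(t,s)\,Uf(s)\,ds,\qquad
\Gamma(t,s)=\exp\Big(-\lambda\tau-\int_s^t\bar a(\rho)[\eta+\rho k]\,d\rho\Big).
$$
Here and below, $\tau=t-s$.

Let $\cA_\lambda$ be the list of all products of two operators from
$$
\lambda^{1/2},\quad D_{v_1},\ \dots,\ D_{v_d},\quad(-\Delta_x)^{1/6}.
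$$
If $A\in\cA_\lambda$ has the symbol $m(k,\xi)$, then $U$ turns $AG$ and $GA$
into integral operators in time, with kernels
\begin{equation}\label{eq:kernels}
m(k,\eta+tk)\,\Gamma(t,s)1_{s<t}\quad\text{and}\quad
m(k,\eta+sk)\,\Gamma(t,s)1_{s<t}.
\end{equation}
Let $\fT$ be the class of all these operators, for all $\bar a$, $\lambda$, and
$A$, with $\delta$ fixed. Put $Jf(t,x,v)=f(-t,-x,v)$.

\begin{theorem}\label{thm:L2}
Every $\cT\in\fT$ has norm at most $36\delta^{-1}$ on $L_2$, and one of the
operators $\pm J\cT^*J$ belongs to $\fT$.
\end{theorem}

\begin{proof}
For an affine map $\ell:[0,1]\to\bR^d$,
\begin{equation}\label{eq:affine}
\int_0^1|\ell|^2\,d\rho=|\ell(1/2)|^2+\tfrac1{12}|\ell'|^2
\ge\tfrac1{18}\big(\max|\ell|^2+|\ell'|^2\big).
\end{equation}
Fix $(k,\eta)$ and put $\mu(\rho)=\lambda+|\eta+\rho k|^2+|k|^{2/3}$, so that
$|m(k,\eta+\rho k)|\le\mu(\rho)$. By \eqref{eq:affine} and the inequality
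$\tau^3|k|^2\ge\tau|k|^{2/3}-1$,
$$
\Gamma(t,s)\le2\exp\Big(-\frac{\delta\tau}{18}\max_{[s,t]}\mu\Big).
$$
The quantity $\tau\max_{[s,t]}\mu$ is no smaller than $\tau\mu(t)$ or
$\int_s^t\mu$. Using these two bounds in turn, we find
$$
\int_{-\infty}^t\mu(t)\Gamma(t,s)\,ds\le\frac{36}\delta,\qquad
\int_s^\infty\mu(t)\Gamma(t,s)\,dt\le\frac{36}\delta.
$$
Schur's test gives the bound for $AG$. The bound for $GA$ follows by exchanging
the roles of $s$ and $t$.

Next, $UJf(t,k,\eta)=Uf(-t,-k,\eta)$ and $\overline{m(-k,\xi)}=\pm m(k,\xi)$.
So the operation $\cT\mapsto J\cT^*J$ exchanges the two kernels in
\eqref{eq:kernels} up to sign, and replaces $\bar a(t)$ with $\bar a(-t)$.
\end{proof}

We record two more properties of $\fT$. The first is scaling. The map
\begin{equation}\label{eq:scale}
\Lambda z=(t_0+R^2t,\ x_0+R^3x-R^2tv_0,\ v_0+Rv)
\end{equation}
sends $Q_r$ onto $Q_{Rr}(z_0)$. Composition with $\Lambda$ commutes with $M_x$,
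$M_v$, and $M_Y$. It produces a factor $R^2$ under $Y$, and a factor $R$ under
$D_v$ and $(-\Delta_x)^{1/6}$. Hence
$(\cT f)\circ\Lambda=\cT'(f\circ\Lambda)$, where $\cT'\in\fT$ is built from
$\bar a(t_0+R^2t)$ and $R^2\lambda$.

The second is a formula in the original variables. Let $\cD$ be the set of
compactly supported Borel functions that are smooth in $(x,v)$ and are bounded
together with all their derivatives in $(x,v)$. For $f\in\cD$, the substitution
$\xi=\eta+sk$ gives the absolutely convergent representation
\begin{gather}
\cT f(z)=\int_{-\infty}^t\cT_sf(z)\,ds,\label{eq:rep}\\
\cT_sf(z)=(2\pi)^{-d}\int e^{ik\cdot(x+\tau v)+i\xi\cdot v}\,
\sigma\,\hat f(s,k,\xi)\,dk\,d\xi,\label{eq:Ts}\\
\sigma=m(k,\xi+\iota\tau k)\exp\Big(-\lambda\tau
-\int_s^t\bar a(\rho)[\xi+(\rho-s)k]\,d\rho\Big).\notag
\end{gather}
Here $\iota=1$ for $\cT=AG$, and $\iota=0$ for $\cT=GA$.

\section{Mixed-norm estimate for the model equation}\label{sec:model}

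\begin{theorem}\label{thm:model}
For every admissible $X$,
\begin{equation}\label{eq:model}
\|\cT f\|_X\le N\delta^{-\theta}\|f\|_X,\qquad\cT\in\fT,\quad f\in\cD.
\end{equation}
\end{theorem}

Both this theorem and Theorem~\ref{thm:main} rest on the next proposition.

\begin{proposition}\label{prop:osc}
Let $p_0\in(1,\infty)$, and suppose that \eqref{eq:model} holds for
$X=L_{p_0}$. Let $\cT\in\fT$, $f\in\cD$, and $\nu\ge4$. Let $C\subset Q_r(z_0)$
be a cell and its cylinder from Lemma~\ref{lem:cells}. Then for some number
$\kappa$,
\begin{equation}\label{eq:osc}
(|\cT f-\kappa|)_C\le N\delta^{-\theta}\Big(\nu^{8d+4}
(|f|^{p_0})^{1/p_0}_{Q_{\nu^2r}(z_0)}+\nu^{-1/6}(\cM f)_C\Big).
\end{equation}
If $\lambda r^2\ge1$, one can take $\kappa=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:osc}}

For $\varepsilon,\tau>0$, set
$$
\Phi_{\varepsilon,\tau}(x,v)=\tau^{-2d}\,(1+\tau^{-3/2}|x|)^{-d-\varepsilon}\,
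(1+\tau^{-1/2}|v|)^{-d-\varepsilon}.
$$
By \eqref{eq:radial}, with the convolution taken in $(x,v)$,
\begin{equation}\label{eq:Phi}
\Phi_{\varepsilon,\tau}*|f|\le N(d,\varepsilon)\,M_xM_vf.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\cT\in\fT$, $f\in\cD$, and $s\in\bR$. The function $\cT_sf$ is locally
Lipschitz in $\{t>s\}$, and there
\begin{multline}\label{eq:kernel}
|\cT_sf|+\tau^{1/2}|D_v\cT_sf|+\tau^{3/2}|D_x\cT_sf|+\tau|Y\cT_sf|\\
\le N\delta^{-\theta}\tau^{-1}e^{-\lambda\tau/2}
\big(\Phi_{1/3,\tau}*|f|\big)(s,x+\tau v,v).
\end{multline}
The bound for the last term is understood for almost every $t$.
\end{lemma}

\begin{proof}
The symbol $\sigma$ is locally Lipschitz in $t$, and $Y(x+\tau v)=0$. So
applying $D_{v_j}$, $D_{x_j}$, or $Y$ to \eqref{eq:Ts} replaces $\sigma$ with
$i(\xi_j+\tau k_j)\sigma$, $ik_j\sigma$, or $\partial_t\sigma$. The
$t$-derivative of the exponent in $\sigma$ is
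$-\lambda-\bar a(t)[\xi+\tau k]$, so $\bar a$ is never differentiated.

Evaluate the four symbols
$$
\tau\sigma,\qquad\tau^{3/2}(\xi_j+\tau k_j)\sigma,\qquad\tau^{5/2}k_j\sigma,
\qquad\tau^2\partial_t\sigma
$$
at $(\tau^{-3/2}k,\tau^{-1/2}\xi)$. Each of them takes the form
$$
e^{-\lambda\tau/2}\,|k|^{n/3}\,\Pi(k,\xi)\,e^{-E(k,\xi)},\qquad
E(k,\xi)=\int_0^1\bar a(s+\rho\tau)[\xi+\rho k]\,d\rho.
$$
Here $n\in\{0,1,2\}$, and $\Pi$ is a polynomial of degree at most $4$ with
coefficients bounded by $N\delta^{-1}$. The powers of $\lambda\tau$ have been
absorbed by the other factor $e^{-\lambda\tau/2}$. By \eqref{eq:affine}, the
quadratic form $E$ satisfies
$$
\tfrac\delta{18}(|k|^2+|\xi|^2)\le E(k,\xi)\le2\delta^{-1}(|k|^2+|\xi|^2).
$$
Consequently each Schwartz seminorm of $\Pi e^{-E}$, and of its inverse Fourier
transform $\varphi$, is at most $N\delta^{-\theta}$, with $N$ and $\theta$
depending on the seminorm. This gives
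$|(-\Delta_x)^{n/6}\varphi|\le N\delta^{-\theta}\Phi_{1/3,1}$, directly for
$n=0$ and by Lemma~\ref{lem:frac} for $n=1,2$. Undoing the dilation, we obtain
\eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
We rescale by \eqref{eq:scale} with $R=\nu r$. The two cylinders become
$Q_{1/\nu}$ and $Q_\nu$, and the condition $\lambda r^2\ge1$ becomes
$\lambda\ge\nu^2$. The cell becomes a set $C\subset Q_{1/\nu}$ with
$|Q_{1/\nu}|\le N|C|$.

Take $\zeta\in C_0^\infty(B_{\nu^3}\times B_\nu)$ with $0\le\zeta\le1$ and
$\zeta=1$ on $B_{\nu^3/2}\times B_{\nu/2}$. By \eqref{eq:rep},
$\cT f=\cT f_1+\cT f_2+\cT f_3$ for $t<0$, where
$$
f_1=\zeta f1_{-2<t<0},\qquad f_2=(1-\zeta)f1_{-2<t<0},\qquad f_3=f1_{t\le-2}.
$$

\textit{Estimate of $\cT f_1$.} The function $f_1$ vanishes outside $Q_\nu$,
and $|Q_\nu|\le N\nu^{8d+4}|C|$. So the $L_{p_0}$ bound gives
$$
(|\cT f_1|)_C\le|C|^{-1/p_0}\|\cT f_1\|_{L_{p_0}}
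\le N\delta^{-\theta}\nu^{8d+4}(|f|^{p_0})^{1/p_0}_{Q_\nu}.
$$

The other two terms are estimated pointwise. Fix $z\in Q_{1/\nu}$ and put
$g(\tau)=(M_xM_vf)(t-\tau,x+\tau v,v)$. By \eqref{eq:radial},
\begin{equation}\label{eq:time}
\int_0^2\tau^{-11/12}g(\tau)\,d\tau+\int_1^\infty\tau^{-3/2}g(\tau)\,d\tau
\le N\cM f(z).
\end{equation}

\textit{Estimate of $\cT f_2$.} Here $0<\tau<2$, so $|x+\tau v|\le1$. If
$f_2(s,x+\tau v-x',v-v')\ne0$, then $|x'|\ge\nu$ or $|v'|\ge\nu/4$. In either
case $\tau^{-3/2}|x'|+\tau^{-1/2}|v'|\ge\nu\tau^{-1/2}/4$, and therefore
$$
\Phi_{1/3,\tau}(x',v')\le N\nu^{-1/6}\tau^{1/12}\,\Phi_{1/6,\tau}(x',v').
$$
Now \eqref{eq:kernel}, \eqref{eq:Phi}, and \eqref{eq:time} yield
$$
|\cT f_2(z)|\le N\delta^{-\theta}\nu^{-1/6}\int_0^2\tau^{-11/12}g(\tau)\,d\tau
\le N\delta^{-\theta}\nu^{-1/6}\cM f(z).
$$

\textit{Estimate of $\cT f_3$.} Here $s\le-2$, so $\tau\ge1$. Let
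$z'\in Q_{1/\nu}$ and $\tau'=t'-s$. Then $\tau/2\le\tau'\le2\tau$,
$|x'+\tau'v'-x-\tau v|\le N\tau^{3/2}$, and $|v'-v|\le\tau^{1/2}$. Such changes
of scale and of center alter $\Phi_{1/3,\tau}$ by a bounded factor. Hence, by
\eqref{eq:Phi}, the right-hand side of \eqref{eq:kernel} at $z'$ is at most
$N\delta^{-\theta}\tau^{-1}g(\tau)$. Since $\partial_t=Y+v\cdot D_x$, it follows
that
$$
|\partial_t\cT_sf|+|D_x\cT_sf|+|D_v\cT_sf|\le N\delta^{-\theta}\tau^{-3/2}g(\tau)
\quad\text{a.e. in }Q_{1/\nu}.
$$
The set $Q_{1/\nu}$ is convex and has diameter at most $N/\nu$. Let $\kappa$ be
the value of $\cT f_3$ at some point of $Q_{1/\nu}$ chosen independently of
$z$. Integrating in $s$ and using \eqref{eq:time}, we get
\begin{equation}\label{eq:far}
|\cT f_3(z)-\kappa|\le N\delta^{-\theta}\nu^{-1}\cM f(z).
\end{equation}
If $\lambda\ge\nu^2$, then
$e^{-\lambda\tau/2}\le(\lambda\tau)^{-1/2}\le\nu^{-1}\tau^{-1/2}$. In this case
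\eqref{eq:kernel}, \eqref{eq:Phi}, and \eqref{eq:time} give \eqref{eq:far} with
$\kappa=0$.

Averaging the two pointwise bounds over $z\in C$ and adding the bound for
$\cT f_1$, we arrive at \eqref{eq:osc}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

Suppose that \eqref{eq:model} holds in $L_{p_0}$. By \eqref{eq:avg} and
Proposition~\ref{prop:osc} with $\nu=4$, Lemma~\ref{lem:FS} applies to
$F=\cT f\in L_2$ and $H=N\delta^{-\theta}\cM_{p_0}f$. Thus \eqref{eq:model}
holds in every admissible space on which $\cM_{p_0}$ is bounded.

By Theorem~\ref{thm:L2}, we may start from $p_0=2$. This gives
\eqref{eq:model} in $L_p$ for $p>2$. The second assertion of
Theorem~\ref{thm:L2} and duality give it for $1<p<2$. For a general $X$, we now
take $p_0=p_1$ from Lemma~\ref{lem:max}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section $\|\cdot\|=\|\cdot\|_X$ and
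$[u]=\sum_{A\in\cA_\lambda}\|Au\|$. Take $p_1$ from Lemma~\ref{lem:max}, and
define $p_0$ and $p_2$ by $p_0=(1+p_1)/2$ and $1/p_0=1/p_1+1/p_2$. By
Theorem~\ref{thm:model}, Proposition~\ref{prop:osc} holds with this $p_0$.

\textit{Step 1: freezing the coefficients.} Let
$u\in C_0^\infty(\bR^{1+2d})$, $f=Pu+\lambda u$, and $A\in\cA_\lambda$. Let
$\nu\ge4$ and $\lambda\ge9\nu^4R_0^{-2}$. Choose $n_0\in\bZ$ with
$R_0/3<\nu^2\mathsf r_{n_0}\le R_0$. Then $\lambda\mathsf r_{n_0}^2\ge1$.

Let $C\subset Q_r(z_0)$ be a cell of generation $n\ge n_0$ and its cylinder.
Put $Q=Q_{\nu^2r}(z_0)$, and for $t\in\bR$ let $\bar a(t)$ be the average of
$a(t,\cdot)$ over $D_{\nu^2r}(z_0,t)$. By Assumption~\ref{as:vmo},
$(|a-\bar a|)_Q\le\gamma_0$. With $P_0$ and $G$ built from $\bar a$, we have
$$
u=Gg,\qquad g:=P_0u+\lambda u=f+(a^{ij}-\bar a^{ij})D_{v_iv_j}u,
$$
and the first expression for $g$ shows that $g\in\cD$. Since
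$|a-\bar a|\le N\delta^{-1}$, H\"older's inequality gives
$$
(|g|^{p_0})_Q^{1/p_0}\le(|f|^{p_1})_Q^{1/p_1}
+N\delta^{-1}\gamma_0^{1/p_2}(|D_v^2u|^{p_1})_Q^{1/p_1}.
$$
Also, $\cM g\le\cM f+N\delta^{-1}\cM(D_v^2u)$. We apply
Proposition~\ref{prop:osc} to $Au=AGg$ and use \eqref{eq:avg}. The result is
\begin{equation}\label{eq:cell}
(|Au-\kappa_C|)_C\le(H)_C,
\end{equation}
where
$$
H=N\delta^{-\theta}\Big(\nu^{8d+4}\cM_{p_1}f
+\big(\nu^{8d+4}\gamma_0^{1/p_2}+\nu^{-1/6}\big)\cM_{p_1}(D_v^2u)\Big)
$$
does not depend on $C$.

For the cells of generation $n_0$ we may take $\kappa_C=0$. Every larger cell
is a union of these, so it also satisfies \eqref{eq:cell} with $\kappa_C=0$.
Hence \eqref{eq:cell} holds for all cells. By Lemmas~\ref{lem:FS} and
\ref{lem:max}, there are $N_1\ge1$ and $\theta_1>0$ such that
$$
[u]\le N_1\delta^{-\theta_1}\Big(\nu^{8d+4}\|f\|
+\big(\nu^{8d+4}\gamma_0^{1/p_2}+\nu^{-1/6}\big)\|D_v^2u\|\Big).
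$$
We now fix
$$
\nu=(4N_1\delta^{-\theta_1})^6,\qquad\gamma_0=\nu^{-(8d+4+1/6)p_2},
$$
so that $\gamma_0$ has the form $\delta^\beta\widetilde\gamma_0$. The
coefficient of $\|D_v^2u\|$ then equals $1/2$. Since $\|D_v^2u\|$ is finite and
at most $[u]$, we conclude that
\begin{equation}\label{eq:step1}
[u]\le N\delta^{-\theta}\|Pu+\lambda u\|\quad\text{for }
\lambda\ge9\nu^4R_0^{-2}.
\end{equation}

\textit{Step 2: the estimate for $T=\infty$.} For $\lambda\ge1$ we have
$\|b\cdot D_vu+cu\|\le L\lambda^{-1/2}[u]$. This term is absorbed in
\eqref{eq:step1} once $\lambda\ge(2N\delta^{-\theta}L)^2$. After increasing
$\theta$, all the conditions on $\lambda$ follow from
$\lambda\ge\delta^{-\theta}R_0^{-2}\widetilde\lambda_0$ with a suitable
$\widetilde\lambda_0$. For such $\lambda$, the equation gives
$\|Yu\|\le\|\cL u\|+N\delta^{-1}[u]$. This proves \eqref{eq:est} for
$u\in C_0^\infty$. By Lemma~\ref{lem:dense} and \eqref{eq:closed}, it extends
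to all $u\in S_X$.

\textit{Step 3: solvability for $T=\infty$.} For $S\in[-\infty,\infty)$, let
$X^S\subset X$ and $S_X^S\subset S_X$ be the closed subspaces of functions
vanishing for $t<S$. We claim that $\cL$ maps $S_X^S$ onto $X^S$.

First consider $\cL_0=Y-\Delta_v+\lambda$. If $f\in\cD\cap X^S$, then by
Theorem~\ref{thm:model} and the equation, $Gf$ belongs to $S_X$, with norm at
most a constant times $\|f\|$. By \eqref{eq:rep}, $Gf$ vanishes for $t<S$. The
set $\cD\cap X^S$ is dense in $X^S$, because $C_0^\infty$ is dense in $X$ and
$\cD$ is stable under multiplication by $1_{t>S}$. So $\cL_0$ is onto.

The operators $(1-\rho)\cL_0+\rho\cL$, $\rho\in[0,1]$, satisfy Assumptions
\ref{as:ell}--\ref{as:low} with the same constants. They therefore obey
\eqref{eq:est} uniformly in $\rho$, and the method of continuity proves the
claim.

Taking $S=-\infty$, we obtain $(i)$ for $T=\infty$. Taking $S$ finite and using
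uniqueness, we also see that for $u\in S_X$,
\begin{equation}\label{eq:causal}
\cL u=0\ \text{ for }t<S\quad\Longrightarrow\quad u=0\ \text{ for }t<S.
\end{equation}

\textit{Step 4: the case $T<\infty$.} Given $f\in X(-\infty,T)$, extend it by
zero, solve \eqref{eq:main} in $S_X$, and restrict the solution to $t<T$. This
gives a solution that satisfies \eqref{eq:est}, so it remains to prove
uniqueness.

Let $u\in S_X(-\infty,T)$ and $\cL u=0$. For $S<T$, take a smooth function
$\chi(t)$ that equals $1$ on $(-\infty,S]$ and vanishes in a neighborhood of
$[T,\infty)$. Then $\chi u\in S_X$, and $\cL(\chi u)=\chi'u$ vanishes for
$t<S$. By \eqref{eq:causal}, $u=0$ for $t<S$. As $S<T$ is arbitrary, $u=0$, and
$(i)$ is proved.

\textit{Step 5: the Cauchy problem.} Take $\lambda=\lambda_0$, and extend $u$
and $f$ by zero for $t<S$. Then $u$ solves \eqref{eq:cauchy} if and only if
$\widetilde u=e^{-\lambda_0(t-S)}u$ belongs to $S_X(-\infty,T)$, vanishes for
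$t<S$, and satisfies $\cL\widetilde u=e^{-\lambda_0(t-S)}f$. By Step 4, this
equation has exactly one solution, and by \eqref{eq:causal} the solution
vanishes for $t<S$. The estimate in $(ii)$ follows from \eqref{eq:est} for
$\widetilde u$, since $\lambda_0\ge1$ and
$Yu=e^{\lambda_0(t-S)}(Y\widetilde u+\lambda_0\widetilde u)$. \qed

\appendix
\section{}

\begin{lemma}\label{lem:frac}
Let $\varrho\in(0,1)$, and let $\varphi$ be a Schwartz function on $\bR^d$ with
$|\varphi|+|D\varphi|\le(1+|x|)^{-d-1}$. Then
$|(-\Delta)^{\varrho/2}\varphi(x)|\le N(d,\varrho)(1+|x|)^{-d-\varrho}$.
\end{lemma}

\begin{proof}
Up to a constant factor, $(-\Delta)^{\varrho/2}\varphi(x)$ equals
$$
\int_{\bR^d}\frac{\varphi(x)-\varphi(x+y)}{|y|^{d+\varrho}}\,dy.
$$
Put $R=(1+|x|)/2$. For $|y|\le R$, the numerator is at most $NR^{-d-1}|y|$ in
absolute value, so this region contributes at most $NR^{-d-\varrho}$. The
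region $|y|>R$ contributes at most
$N|\varphi(x)|R^{-\varrho}+R^{-d-\varrho}\|\varphi\|_{L_1}\le NR^{-d-\varrho}$.
\end{proof}

\begin{lemma}\label{lem:dense}
For admissible $X$, the set $C_0^\infty(\bR^{1+2d})$ is dense in $X$ and in
$S_X$.
\end{lemma}

\begin{proof}
Standard mollifications of $f\in X$ in $x$, or in $t$ and $v$, converge to $f$
almost everywhere and are bounded by $M_xf$, or by $M_tM_vf$. By
Lemma~\ref{lem:max} and dominated convergence, they converge in $X$. Together
with truncation, this proves density in $X$.

Let $u\in S_X$. Take $\phi\in C_0^\infty$ equal to $1$ near the origin, and put
$\phi_n(z)=\phi(t/n^2,x/n^3,v/n)$. The functions $Y\phi_n$, $D_v\phi_n$, and
$D_v^2\phi_n$ tend to zero uniformly, so $\phi_nu\to u$ in $S_X$. We may thus
assume that $u$ has compact support. Mollification in $x$ commutes with $Y$ and
$D_v$, so we may also assume that $D_xu\in X$. Then
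$\partial_tu=Yu+v\cdot D_xu\in X$. Now mollify in all variables. The functions
$u,\partial_tu,D_xu,D_vu,D_v^2u$ are all approximated in $X$, and the supports
stay bounded. Hence the mollifications converge to $u$ in $S_X$.
\end{proof}

\end{document}
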